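\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}_0}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\rh}{\overline\rho}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
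\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Stratified water waves with bounded measurable density]{Stratified periodic water waves with bounded measurable density: the sharp range of bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study periodic capillary-gravity waves on stratified water with prescribed mean depth and mass flux.
The streamline density and the primitive of the Bernoulli function are only assumed to be bounded and measurable.
We determine, up to the endpoints of one interval, the surface tension coefficients for which waves bifurcate from a laminar flow at which the depth crosses its prescribed value.
If the flow is supercritical, or subcritical for at least two vertical modes, bifurcation occurs for every coefficient.
Otherwise it fails on a nonempty open interval and occurs outside the closure of that interval.
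We also prove that all Lipschitz weak solutions have real-analytic streamlines.
These results replace the size conditions in a theorem of Escher, Knopf, Lienstromberg, and Matioc by sharp ones and settle the case of integrable density gradients, which those authors left open.
\end{abstract}

\maketitle

\section{Introduction}

The density of sea water varies with salinity and temperature, and much of the variation is often confined to thin layers.
It is therefore desirable to have a theory of steady waves that covers smooth, steep, and discontinuous density profiles at once.
Stratified water also carries internal modes, which may be much slower than the surface mode.
A current can thus be fast compared with some modes and slow compared with others, and this affects which steady waves it supports.

Small-amplitude stratified waves were first constructed by Dubreil-Jacotin \cite{DJ}.
For smooth stable stratifications, Walsh developed a local and global theory, both without and with surface tension \cite{Wal09,Wal14}.
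There the wavelength is fixed and the mean depth varies along the branches.
Capillary-gravity waves with critical layers were found in \cite{HM13}.
Gravity waves on layered fluids are treated in \cite{CW16} and, for two layers and large amplitudes, in \cite{FMW}.
Kozlov \cite{Ko26} uses the wavelength as the parameter for gravity waves with smooth data and fixed Bernoulli constant, assuming that the linearized Dirichlet problem is positive; see \cite{KK14} for constant density.
For homogeneous water with rough vorticity we refer to \cite{CS11,MM14,MaM14}.

The work closest to this paper is that of Escher, Knopf, Lienstromberg, and Matioc \cite{EKLM}.
They fix the surface tension coefficient $\sigma>0$, the mean depth, the mass flux, a non-increasing streamline density $\rh\in W^1_r$, and a Bernoulli function $\beta\in L_r$, where $r>1$.
Under two size conditions they obtain a curve of symmetric waves with one crest per period and analytic streamlines \cite[Theorem 2.3]{EKLM}.
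The first condition provides a laminar flow, and the second forces it to be supercritical.
The case $r=1$ is stated as open, for existence as well as for regularity \cite[Remark 2.4 (d)]{EKLM}.

We consider the same problem, assuming only that $\rh$ and the primitive of $\beta$ are bounded, and we do not require the stratification to be stable.
Our main result, Theorem \ref{T:main}, shows that the second size condition cannot simply be deleted, and it identifies the obstruction.
If the laminar flow lies between its first two critical states, there is exactly one gap $(\sigma_-,\sigma_+)$ of coefficients for which no small waves bifurcate.
For faster flows there is no gap, and for slower flows the gap disappears again.
Corollary \ref{C:main} gives a single explicit sufficient condition with optimal constants.
Theorem \ref{T:reg} establishes the analyticity of the streamlines for Lipschitz solutions; for earlier results of this type see \cite{CE11,EM14,MM14,Wa13,KN}.

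The Schauder theory used in \cite{EKLM} is not available here.
Instead we write the problem as a first order system for the height and the pressure, in Hilbert spaces with extra regularity in the horizontal variable only.
The gap arises because at most one root of the dispersion relation is of nonpositive type.
This is an elementary form of the Pontryagin space argument of Wahl\'en \cite{W06}, see also \cite{Wal14}.
For subcritical flows the mean mode may be degenerate and higher harmonics may be resonant.
We therefore replace the Crandall--Rabinowitz theorem by a degree argument in the manner of Krasnosel'ski\u{\i}, followed by the curve selection lemma.
The weak formulation goes back to \cite{CS11,EKLM}, and the use of translations to prove analyticity of streamlines to \cite{CE11}.

Section \ref{S:2} contains the statements.
In Section \ref{S:3} we set up the first order system, prove the regularity theorem, and construct laminar flows.
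Section \ref{S:4} treats the dispersion relation and the bifurcation problem, and ends with examples on the sharpness of the results.

\section{Mathematical formulation and the main results}\label{S:2}

Let $g,\sigma,d,-p_0$ be positive constants and set $I:=(p_0,0)$ and $\Omega:=\R\times I$.
In the frame moving with the wave, the fluid occupies the region $-d<y<\eta(x)$, where $\eta$ is $\lambda$-periodic with mean zero.
The relative velocity $(\mathsf u,\mathsf v)$ satisfies $\mathsf u<0$, and the stream function is given by $\nabla\psi=\sqrt\rho\,(-\mathsf v,\mathsf u)$, with $\psi=0$ on the surface.
In the variables $(q,p)=(x,-\psi)\in\Omega$ the density is a function $\rh(p)$.
Let $B$ be a primitive of the Bernoulli function $\beta$.
In terms of the height $h=y+d$, the pressure equals, up to a constant,
\begin{equation}\label{Pi}
\Pi:=-\frac{1+h_q^2}{2h_p^2}-B-g\rh(h-d),
\end{equation}
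and Dubreil-Jacotin's formulation of the Euler equations reads
\begin{equation}\label{DJ}
\left\{
\begin{aligned}
(h_q/h_p)_q+\Pi_p+g\rh h_p&=0&&\text{in }\Omega,\\
h&=0&&\text{on }p=p_0,\\
\Pi+\sigma\big(\eta'/\sqrt{1+\eta'^2}\,\big)'&=\text{const}&&\text{on }p=0,\\
\av\eta&=0,
\end{aligned}\right.
\end{equation}
see \cite{EKLM}. Here $\eta=\tr h-d$, $\tr$ is the trace on $p=0$, and $\av\cdot$ is the mean with respect to $q$.
Integrals and norms are taken over one period, and $\inf$, $\sup$, and $\osc=\sup-\inf$ are meant in the essential sense.
Our standing assumption is
\begin{equation}\label{data}
\rh,\,B\in L_\infty(I),\qquad \inf\rh>0.
\end{equation}
It allows for infinitely many density jumps and vortex sheets.

\begin{defn}\label{D:weak}
A $\lambda$-periodic function $h\in W^1_\infty(\Omega)$ is a \emph{weak solution} if $\inf h_p>0$, $h(\cdot,p_0)=0$, $\av\eta=0$, and
\begin{equation}\label{weak}
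\int_\Omega\Big(\frac{h_q}{h_p}\phi_q+\Pi\phi_p-g\rh h_p\phi\Big)\,d(q,p)=\sigma\int_0^\lambda\frac{\eta'(\tr\phi)'}{\sqrt{1+\eta'^2}}\,dq
\end{equation}
for all $\lambda$-periodic $\phi\in W^1_\infty(\Omega)$ with $\phi(\cdot,p_0)=0$ and $\av{\tr\phi}=0$.
A weak solution that is independent of $q$ is a \emph{laminar flow}.
\end{defn}

\begin{thm}[Regularity]\label{T:reg}
Assume \eqref{data} and let $h$ be a weak solution. Then there is $C>0$ such that
\[
\|\p_q^mh\|_{W^1_\infty(\Omega)}\le C^{m+1}m!\qquad\text{for all }m\ge0.
\]
In particular all streamlines are real-analytic. Moreover, $\Pi$ is Lipschitz continuous.
If $\rh,B\in W^1_r(I)$ with $r\in[1,\infty)$ and $\alpha:=1-1/r$, then $\p_q^mh\in{\rm C}^1(\overline\Omega)$ for all $m$, and $h\in W^2_r(\Omega)\cap{\rm C}^{1+\alpha}(\overline\Omega)$.
\end{thm}

In the last case $h$ is a strong solution in the sense of \cite{EKLM}.
By \cite[Theorem 2.1]{EKLM}, which includes $r=1$, it corresponds to a solution of the Euler equations whose velocity, pressure, and density lie in $W^1_r\cap{\rm C}^\alpha$.

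\medskip
\noindent{\bf Laminar flows and the dispersion relation.}
For $\nu\in\R$ consider the initial value problem
\begin{equation}\label{IVP}
H'=S^{-1/2},\qquad \Pi'=-g\rh H',\qquad (H,\Pi)(p_0)=(0,-\nu),
\end{equation}
where $S:=-2(\Pi+B+g\rh(H-d))$.
Let $\cN$ be the set of those $\nu$ for which \eqref{IVP} has a Lipschitz solution $U_\nu=(H_\nu,\Pi_\nu)$ on $[p_0,0]$ with $\inf S>0$.
As shown in Section \ref{S:3}, the set $\cN$ is open and the depth $D(\nu):=H_\nu(0)$ is real-analytic on it.
The laminar flows are exactly the functions $H=H_{\nu_*}$ with $D(\nu_*)=d$.
We call $H$ \emph{crossing} if $D-d$ changes sign at $\nu_*$.

Given a laminar flow $H$, set $a:=1/H'$. For $\kappa\in\R$ let $(w,z)(\cdot\,;\kappa)$ solve
\begin{equation}\label{lin}
a^3w'=z+g\rh w,\qquad z'=\kappa aw-g\rh w',\qquad (w,z)(p_0)=(0,1).
\end{equation}
The dispersion relation for the wave number $\sqrt\kappa$ is
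\begin{equation}\label{DR}
M(\kappa)=\sigma\kappa,\qquad\text{where}\quad M(\kappa):=\frac{z(0;\kappa)}{w(0;\kappa)}.
\end{equation}
Neither $H$ nor $M$ depends on $\sigma$. By Lemma \ref{L:M}, the real zeros $\zeta_j$ and poles $\kappa_j$ of $M$ satisfy
\begin{equation}\label{inter}
\zeta_1>\kappa_1>\zeta_2>\kappa_2>\dots\to-\infty.
\end{equation}
The number of positive $\zeta_j$ is the number of vertical modes for which the flow is subcritical.
If $\zeta_2\le0\le\zeta_1$, we define
\begin{equation}\label{gap}
\sigma_-:=\sup_{\kappa>\zeta_1}\frac{M(\kappa)}\kappa,\qquad
\sigma_+:=\inf_{0<\kappa<\kappa_1}\frac{M(\kappa)}\kappa,
\end{equation}
with $\sigma_+:=\infty$ if $\kappa_1\le0$.

\medskip
\noindent{\bf Local bifurcation.}
A \emph{branch} at $H$ is a family $h(t)$, $|t|<\e$, of weak solutions, even in $q$ and of period $\lambda(t)$, with the following properties:
$h(0)=H$; $h(t)$ is not laminar for $t\ne0$; and, after rescaling to a common period, $t\mapsto(\lambda(t),h(t))\in(0,\infty)\times W^1_\infty(\Omega)$ is real-analytic.
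The branch is \emph{monotone} if for $t\neq0$ the profile $\eta(t)$ is strictly monotone on $[0,\lambda(t)/2]$.
Then $\lambda(t)$ is the minimal period, and there is exactly one crest and one trough per period.

\begin{thm}\label{T:main}
Assume \eqref{data} and let $H$ be a crossing laminar flow.
\begin{itemize}
\item[(i)] If $\zeta_1<0$, there is a monotone branch at $H$ for every $\sigma>0$.
\item[(ii)] If $\zeta_2\le0\le\zeta_1$, then $0<\sigma_-<\sigma_+\le\infty$.
There is a monotone branch at $H$ if $\sigma<\sigma_-$ or $\sigma>\sigma_+$.
If $\sigma_-<\sigma<\sigma_+$, there is no branch. In fact, for each $\Lambda<\infty$ there is then $\e>0$ such that every weak solution, even or not, with $\lambda\le\Lambda$ and $\|h-H\|_{W^1_\infty}<\e$ is laminar.
One may take $\Lambda=\infty$ if $\zeta_2<0<\zeta_1$.
\item[(iii)] If $\zeta_2>0$, there is a branch at $H$ for every $\sigma>0$. For all but finitely many $\sigma$ there is a monotone one.
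\end{itemize}
\end{thm}

\begin{cor}\label{C:main}
Assume \eqref{data} and set
\[
\Xi:=\frac{p_0^2}{d^2}-2\osc B-2gd\osc\rh,\qquad \rho_+:=\sup\rh .
\]
If $\Xi>0$, a crossing laminar flow exists, so that Theorem \ref{T:main} applies. If
\begin{equation}\label{expl}
\Xi>\min\big\{(g\rho_+|p_0|)^{2/3},\ 2(g\rho_+\sigma)^{1/2}\big\},
\end{equation}
there is a monotone branch at this flow.
The latter statement becomes false if either entry of the minimum is multiplied by a constant less than $1$.
\end{cor}

\begin{rem}\label{R:main}
\begin{itemize}
\item[(a)] For non-increasing $\rh\in W^1_r(I)$, the two conditions in \cite[Theorem 2.3]{EKLM} are $\Xi>0$ and $g\rho_+|p_0|\,\Xi^{-3/2}\le x_*/2\approx0.968$. They imply \eqref{expl}.
Hence Corollary \ref{C:main} and Theorem \ref{T:reg} contain that theorem and extend it to $r=1$.
For a uniform stream of density $\rho$, the first entry in \eqref{expl} requires a speed above $\sqrt{gd}$, and the second only a speed above $(4g\sigma/\rho)^{1/4}$.
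\item[(b)] Since $D'(\nu_*)=-w(0;0)$, a laminar flow is automatically crossing unless $0$ is a pole of $M$.
In particular it is crossing in case (i).
The hypothesis cannot be omitted in general, see Example \ref{E:1}.
\item[(c)] For constant density one has $\kappa_1<0$, because the form $\fq_0$ in \eqref{form} is then positive on $H^1_0(I)$.
Bounded gaps and case (iii) are thus effects of stratification.
\item[(d)] Theorem \ref{T:main} makes no claim for $\sigma=\sigma_\pm$.
Example \ref{E:2} shows that at $\sigma=\sigma_-$ a branch exists for some data and not for others.
We do not know whether the exceptional values in (iii) really occur.
\end{itemize}
\end{rem}

\section{A first order setting for Dubreil-Jacotin's formulation}\label{S:3}

Put $k:=2\pi/\lambda$ and rescale $q$ so that it ranges over $\T:=\R/2\pi\mathbb Z$. We write $\|\cdot\|_\ell$ for the $L_\ell$-norm and define
\[
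E_m:=L_2(I;H^m(\T)),\qquad Z_m:=\{f\in E_{m+1}:f_p\in E_m\},\qquad \cA:=E_2\cap L_\infty(\Omega).
\]
Functions in $Z_m$ have traces in $H^{m+1/2}(\T)$, and $Z_1\hookrightarrow H^1(I;H^1(\T))\hookrightarrow{\rm C}^{1/2}(\overline\Omega)$.
Integration by parts gives $\|f_q\|_4^2\le3\|f\|_\infty\|f_{qq}\|_2$.
Hence $\cA$ is a Banach algebra, and a complex-valued $f\in\cA$ is invertible if $\inf|f|>0$.
By the holomorphic functional calculus, the maps $f\mapsto f^{\pm1/2}$ are real-analytic on $\{f\in\cA:\inf f>0\}$.
The same holds in the algebra $H^{3/2}(\T)$.
Note that $\cA$ contains $\rh$, $B$, and $Z_1$.

We regard $U=(h,\Pi)$ as the unknown and work in the Hilbert spaces
\[
\X:=\{(h,\Pi)\in Z_2\times Z_1:h(\cdot,p_0)=0\},\qquad \Y:=E_2\times E_1\times H^{1/2}(\T).
\]
Set
\[
S:=-2\big(\Pi+B+g\rh(h-d)\big),\qquad G:=\Big(\frac{1+k^2h_q^2}{S}\Big)^{1/2},\qquad \cO:=\{U\in\X:\inf S>0\}.
\]
The set $\cO$ is open and convex, and the map $\cF:(0,\infty)\times\cO\to\Y$ with components
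\begin{align*}
\cF_1&:=h_p-G,\qquad\qquad \cF_2:=\Pi_p+k^2(h_q/G)_q+g\rh G,\\
\cF_3&:=\sigma k^2\Big(\frac{\eta'}{\sqrt{1+k^2\eta'^2}}\Big)'+\tr(\Pi-\av\Pi)+\av\eta
\end{align*}
is real-analytic. Its domain is the union of the closed, bounded, convex sets
\[
\cK_j:=\{(k,U):1/j\le k\le j,\ \|U\|_\X\le j,\ S\ge1/j\},\qquad j\geq1 .
\]

\begin{lemma}\label{L:Fred}
The operator $\p_U\cF(k,U)$ is Fredholm of index zero at every point of $(0,\infty)\times\cO$. The same is true in the subspaces of even functions.
The sets $\cF^{-1}(0)\cap\cK_j$ are compact.
\end{lemma}

\begin{proof}
The derivative $L=\p_U\cF(k,U)$ acts on $V=(w,z)\in\X$ by
\begin{align*}
L_1V&=w_p-bw_q-e_1z+l_1w,\\
L_2V&=z_p+(e_2w_q-bz+l_2w)_q+l_3w_q+l_4z+l_5w,\\
L_3V&=(\omega\tr w_q)'+\tr(z-\av z+\av w),
\end{align*}
where $\omega=\sigma k^2(1+k^2\eta'^2)^{-3/2}\in H^{3/2}(\T)$, all other coefficients lie in $\cA$, and
\[
b=\frac{k^2h_q}{GS},\qquad e_1=\frac GS,\qquad e_2=\frac{k^2}{G(1+k^2h_q^2)}.
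\]
The norm $[V]:=\|(w,w_q,z)\|_\infty+\|(w_{qq},z_q)\|_4+\|\tr z\|_{H^{1/2}}$ is compact relative to that of $\X$.
We claim that every operator of the above form satisfies
\begin{equation}\label{apriori}
\|V\|_\X\le C\big(\|LV\|_\Y+[V]\big),
\end{equation}
where $C$ depends only on the norms of the coefficients and on positive lower bounds for $e_1,e_2,\omega$.

By density we may take $V$ to be a trigonometric polynomial in $q$. Let $Q:=\|LV\|_\Y+[V]$.
The third component gives $\|\tr w\|_{H^{5/2}}\le CQ$. Differentiating the first two with respect to $q$, we get
\[
w_{pqq}=bw_{qqq}+e_1z_{qq}+r_1,\qquad z_{pq}=-e_2w_{qqq}+bz_{qq}+r_2,\qquad \|r_1\|_2+\|r_2\|_2\le CQ,
\]
and also $\|V\|_\X\le C(\|w_{qqq}\|_2+\|z_{qq}\|_2+Q)$. The terms containing $b$ cancel in the identity
\[
\int_\Omega\big(e_1z_{qq}^2+e_2w_{qqq}^2+r_1z_{qq}-r_2w_{qqq}\big)
=\int_\Omega\big(w_{pqq}z_{qq}-w_{qqq}z_{pq}\big)=\int_\T\tr(w_{qq}z_{qq}).
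\]
The right side is at most $C\|\tr w\|_{H^{5/2}}\|\tr z\|_{H^{3/2}}\le CQ\|V\|_\X$.
Thus $\|V\|_\X^2\le CQ\|V\|_\X+CQ^2$, which is \eqref{apriori}.

By \eqref{apriori}, $L$ has closed range and finite-dimensional kernel.
Its index is therefore constant on the connected set $(0,\infty)\times\cO$.
If $U$ is independent of $q$, then $L$ acts on each Fourier mode as a boundary value problem for a linear system of ordinary differential equations, and each of these has index zero.
All but finitely many are injective, hence bijective. Since the range of $L$ is closed, $L$ has index zero.
The argument also applies to even functions.

Finally, let $(k_n,U_n)\in\cF^{-1}(0)\cap\cK_j$.
Along a subsequence, $k_n\to k$ and $[U_n-U_m]\to0$. Since $\p_k\cF$ is bounded on $\cK_j$, we have $\cF(k,U_n)\to0$.
Applying \eqref{apriori} to the mean of $\p_U\cF(k,\cdot)$ over the segment from $U_m$ to $U_n$, we see that $(U_n)$ is a Cauchy sequence.
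\end{proof}

Next we show that no weak solutions are lost in this setting. In the original variables, let
\[
K(\lambda,h):=\lambda+\lambda^{-1}+\|\nabla h\|_\infty+\|1/h_p\|_\infty .
\]

\begin{lemma}\label{L:equiv}
Up to the rescaling, the zeros of $\cF$ are exactly the pairs $(h,\Pi)$ in which $h$ is a weak solution and $\Pi$ is given by \eqref{Pi}.
If $K(\lambda,h)\le K_0$, then $(k,U)\in\cK_j$ with $j$ depending only on $K_0$ and the data.
\end{lemma}

\begin{proof}
At a zero of $\cF$, the function $h_p=G$ is bounded and bounded away from zero, and \eqref{Pi} and \eqref{DJ} hold. Integration by parts gives \eqref{weak}.

Conversely, let $h$ be a weak solution. We use the original variables. All constants depend only on $K_0$ and the data.
Take $\phi=\xi(q)(1+p/\e)_+$ with $\av\xi=0$ in \eqref{weak} and let $\e\to0$.
This bounds the right side of \eqref{weak} by $\|\Pi\|_\infty\|\xi\|_1$. Since $\eta'$ is bounded, it follows that $\|\eta''\|_\infty\le C$.

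For $|t|\le1$ let $\Delta_tf:=f(\cdot+t,\cdot)-f$ and $\Delta_t^2f:=\Delta_tf+\Delta_{-t}f$.
Let $\mathbf a$ be the gradient of the function $(\xi_1,\xi_2)\mapsto(1+\xi_1^2)/(2\xi_2)$, whose Hessian is positive definite for $\xi_2>0$.
The interior equation is $\dv\mathbf a(\nabla h)-(B+g\rh(h-d))_p+g\rh h_p=0$.
Hence both $v=\Delta_th$ and $v=\Delta_t^2h$ solve a problem
\begin{equation}\label{diff}
\dv(A\nabla v+R)-(g\rh v)_p+g\rh v_p=0,\qquad v(\cdot,p_0)=0,
\end{equation}
with $A$ bounded and uniformly elliptic.
In the first case $A$ is a mean value of $D\mathbf a$ and $R=0$.
In the second case $A=D\mathbf a(\nabla h)$, and Taylor's formula gives $\|R\|_2\le C\|\Delta_t\nabla h\|_4^2$.
Testing \eqref{diff} with $v$ minus an extension of its boundary values yields
\begin{equation}\label{energy}
\|\nabla v\|_2\le C\big(\|R\|_2+\|v\|_2+\|\tr v\|_{H^{1/2}}\big).
\end{equation}

\emph{First differences.}
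We use Meyers' estimate \cite{Me63}. On a smooth bounded planar domain there are $\ell>2$ and $C$, depending only on the domain and the ellipticity bounds, such that $v\in H^1_0$ and $\dv(A\nabla v)=\dv f+f_0$ imply $\|\nabla v\|_\ell\le C(\|f\|_\ell+\|f_0\|_2)$.
It applies here because the periodic strip is diffeomorphic to an annulus.
For $v=\Delta_th$ we have $\|v\|_\infty+\|\tr v\|_{W^1_\infty}\le C|t|$.
Using \eqref{energy}, and then Meyers' estimate for $v-(1-p/p_0)\tr v$, we get $\|\nabla v\|_\ell\le C|t|$.
Thus $h_q\in W^1_\ell(\Omega)$.
Now \eqref{Pi} gives $\Pi_q\in L_\ell$, and the interior equation gives $\Pi_p\in L_\ell$.

This has two consequences.
First, $h_q$ and $\Pi$ are H\"older continuous. Solving \eqref{Pi} for $h_p$, we see that $\nabla h$ is H\"older continuous in $q$, uniformly for almost all $p$.
Second, we may integrate by parts in \eqref{weak} to obtain the surface condition in \eqref{DJ}.
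Since $\tr\Pi\in H^{1/2}$ and $\eta'$ is Lipschitz, it follows that $\|\eta\|_{H^{5/2}}\le C$.

\emph{Second differences.}
Estimate \eqref{energy} for $v=\Delta_t^2h$ now reads
\begin{equation}\label{second}
\|\Delta_t^2\nabla h\|_2\le C\|\Delta_t\nabla h\|_4^2+Ct^2.
\end{equation}
For bounded periodic $f$, summation by parts and $|x^3-y^3|\le\frac32(x^2+y^2)|x-y|$ give
$\|\Delta_tf\|_4^2\le3\|f\|_\infty\|\Delta_t^2f\|_2$.
By mollifying in $q$, write $\nabla h=f+f_\e$ with $\|f\|_\infty\le\e$ and $\|\p_qf_\e\|_\infty+\|\p_q^2f_\e\|_\infty\le C_\e$. Then
\[
\|\Delta_t\nabla h\|_4^2\le C\e\|\Delta_t^2\nabla h\|_2+C_\e t^2 .
\]
For small $\e$, \eqref{second} gives $\|\Delta_t^2\nabla h\|_2\le Ct^2$.
Hence $h\in Z_2$ and $\nabla h\in\cA$.
Consequently $\Pi$ and $h_q/h_p$ lie in $\cA$, and $\Pi_p\in E_1$ by the interior equation.
So $U\in\cO$ and $\cF(k,U)=0$, with the asserted bounds.
\end{proof}

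\begin{proof}[Proof of Theorem \ref{T:reg}]
By Lemma \ref{L:equiv}, $\cF(k,U)=0$. Let $L=\p_U\cF(k,U)$, and let $P_n$ be the projection of $\X$ onto the Fourier modes of order at most $n$.
For large $n$, $P_n$ is injective on the finite-dimensional space $\ker L$.
Then $(L,P_n):\X\to\Y\times\X$ is injective with closed range, so it has a bounded left inverse $T$.
The analytic map $\Psi:=T\circ(\cF(k,\cdot),P_n)$ has the identity as its derivative at $U$, and hence has an analytic local inverse.

The translates $U^t:=U(\cdot+t,\cdot)$ depend continuously on $t$ in $\X$ and are zeros of $\cF(k,\cdot)$.
Thus $U^t=\Psi^{-1}(T(0,P_nU^t))$ for small $t$.
Since $P_nU^t$ is a trigonometric polynomial in $t$, the map $t\mapsto U^t\in\X$ is analytic near $0$.
Because $h_p=G$, the map $t\mapsto h(\cdot+t,\cdot)$ is analytic with values in $W^1_\infty(\Omega)$. This gives the estimate.
The boundedness of $\nabla\Pi$ follows from \eqref{Pi} and \eqref{DJ}.

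If $\rh,B\in W^1_r(I)$, then $h_p=G\in W^1_r(\Omega)\cap{\rm C}^\alpha(\overline\Omega)$, because $h$, $h_q$, and $\Pi$ are Lipschitz.
The translates of $h$ then lie in the closed subspace ${\rm C}^1(\overline\Omega)$ of $W^1_\infty(\Omega)$, and so do their derivatives with respect to $t$.
\end{proof}

\noindent{\bf Laminar flow solutions.}
Solutions of \eqref{IVP} with $\inf S>0$ are unique by Gronwall's lemma.
Write \eqref{IVP} as an integral equation in ${\rm C}([p_0,0])^2$. Its linearization is the identity plus a Volterra operator, and is therefore invertible.
The implicit function theorem shows that $\cN$ is open and that $\nu\mapsto U_\nu\in W^1_\infty(I)^2$ is analytic.
Differentiating \eqref{IVP} gives
\begin{equation}\label{dnu}
\p_\nu U_\nu=-(w,z)(\cdot\,;0),
\end{equation}
where $(w,z)$ solves \eqref{lin} with $a=1/H_\nu'$.
The next result adapts the shooting argument of \cite[Section 3]{EKLM}.

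\begin{prop}\label{P:lam}
If $\Xi>0$, there is a crossing laminar flow, and it satisfies $a^2\ge\Xi$.
\end{prop}

\begin{proof}
Along a solution of \eqref{IVP},
\[
\tfrac12S(p)=\nu-B(p)+g\Big[\int_{p_0}^p\rh H'\,ds+\rh(p)(d-H(p))\Big].
\]
As long as $H\le d$, the bracket lies between $d\inf\rh$ and $d\sup\rh$.
Hence all large $\nu$ belong to $\cN$ and satisfy $D(\nu)<d$.
For $\nu\in\cN_d:=\{\nu\in\cN:D(\nu)\le d\}$ we obtain $\osc S\le2\osc B+2gd\osc\rh$.
Moreover $\sup S\ge p_0^2/d^2$, because $\int_IS^{-1/2}\,dp\le d$. Thus $S\ge\Xi$.
It follows that $\cN_d$ is bounded below and, by the Arzel\`a--Ascoli theorem, closed in $\R$.

Let $\nu_*$ be minimal with $[\nu_*,\infty)\subset\cN_d$.
The function $D-d$ is analytic on an open interval containing $[\nu_*,\infty)$ and does not vanish identically.
It is nonpositive on $[\nu_*,\infty)$ and positive at points arbitrarily close to $\nu_*$. So it changes sign at $\nu_*$.
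\end{proof}

\section{Local bifurcation}\label{S:4}

Throughout this section $H=H_{\nu_*}$ is a laminar flow.

\medskip
\noindent{\bf The dispersion relation.}
On $\mathcal V:=\{\phi\in H^1(I):\phi(p_0)=0\}$ consider the symmetric forms
\begin{equation}\label{form}
\fq_\kappa(v,\phi):=\int_I\big(a^3v'\phi'-g\rh(v\phi)'+\kappa av\phi\big)\,dp .
\end{equation}
By \eqref{lin},
\begin{equation}\label{green}
\fq_\kappa(w(\cdot\,;\kappa),\phi)=z(0;\kappa)\phi(0)\qquad\text{for all }\phi\in\mathcal V.
\end{equation}
Conversely, if $v\in\mathcal V$ and $\fq_\kappa(v,\cdot)$ vanishes on $H^1_0(I)$, then $(v,a^3v'-g\rh v)$ solves the differential equations in \eqref{lin}, so $v$ is a multiple of $w(\cdot\,;\kappa)$.
The functions $w(0;\cdot)$ and $z(0;\cdot)$ are entire and have no common zero.
The roots of \eqref{DR} are therefore, with multiplicities, the zeros of
\[
W(\kappa):=z(0;\kappa)-\sigma\kappa w(0;\kappa).
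\]
Away from the poles of $M$ we set $\hat w_\kappa:=w(\cdot\,;\kappa)/w(0;\kappa)$.
Using \eqref{green} for two values $\kappa,\kappa'$ and subtracting, we get
\begin{equation}\label{herg}
M(\kappa)-M(\kappa')=(\kappa-\kappa')\int_Ia\hat w_\kappa\hat w_{\kappa'}\,dp,\qquad M'(\kappa)=\int_Ia\hat w_\kappa^2\,dp>0 .
\end{equation}
Note also that $\hat w_\kappa\ne\hat w_{\kappa'}$ for $\kappa\ne\kappa'$, by \eqref{green} with $\phi\in H^1_0(I)$.

\begin{lemma}\label{L:M}
\begin{itemize}
\item[(a)] The real zeros and poles of $M$ satisfy \eqref{inter}. The form $\fq_\kappa$ is positive definite on $\mathcal V$ exactly for $\kappa>\zeta_1$, and on $H^1_0(I)$ exactly for $\kappa>\kappa_1$.
\item[(b)] If $\kappa>0$ and $\sqrt\kappa\inf a^2>g\rho_+$, then $\kappa>\zeta_1$ and $M(\kappa)\ge\sqrt\kappa\inf a^2-g\rho_+$.
\item[(c)] $M''<0$ on $(\kappa_1,\infty)$, and $M(\kappa)=O(\sqrt\kappa)$ as $\kappa\to\infty$.
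\item[(d)] At most one real root of \eqref{DR} satisfies $M'(\kappa)\le\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
On either of the domains $\mathcal V$ and $H^1_0(I)$, the form $\fq_0$ defines a self-adjoint operator in $L_2(I,a\,dp)$ that is bounded below and has compact resolvent.
By \eqref{green} and its converse, the eigenvalues are the numbers $-\zeta_j$ and $-\kappa_j$, respectively. This gives the second claim in (a).
Part (b) follows from
\[
\fq_\kappa(\phi,\phi)\ge\big(\sqrt\kappa\inf a^2-g\rho_+\big)\int_I2|\phi\phi'|\,dp
\]
and $M(\kappa)=\fq_\kappa(\hat w_\kappa,\hat w_\kappa)$.
By \eqref{herg}, $M$ increases from $-\infty$ to $\infty$ between consecutive poles, and by (b) it does so on $(\kappa_1,\infty)$ as well. This proves \eqref{inter}.

Let $\kappa>\kappa_1$. The function $\dot w:=\p_\kappa\hat w_\kappa\in H^1_0(I)$ satisfies $\fq_\kappa(\dot w,\phi)=-\int_Ia\hat w_\kappa\phi\,dp$ for all $\phi\in H_0^1(I)$.
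Hence $\dot w\neq0$ and $M''=2\int_Ia\hat w_\kappa\dot w\,dp=-2\fq_\kappa(\dot w,\dot w)<0$.
Furthermore, $\hat w_\kappa$ minimizes $\fq_\kappa(\phi,\phi)$ subject to $\phi(0)=1$. Comparison with $\chi_\kappa(p):=(1+\sqrt\kappa\,p)_+$ gives $M(\kappa)=O(\sqrt\kappa)$.

If $\kappa\ne\kappa'$ were two roots as in (d), then \eqref{herg} would give
\[
0<\int_Ia(\hat w_\kappa-\hat w_{\kappa'})^2\,dp=M'(\kappa)+M'(\kappa')-2\sigma\le0. \qedhere
\]
\end{proof}

By (c), $W$ has only finitely many positive zeros.

\begin{lemma}\label{L:roots}
\begin{itemize}
\item[(a)] If $M(\kappa)>\sigma\kappa$ for some $\kappa>\max\{\zeta_1,0\}$, then $W$ has positive zeros and the largest one is simple.
\item[(b)] Let $\zeta_2\le0\le\zeta_1$. Then $0<\sigma_-<\sigma_+$. If $\sigma_-<\sigma<\sigma_+$, then $W$ has no positive zero.
If $\sigma>\sigma_+$, then $W$ has positive zeros and the largest one is simple.
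\item[(c)] If $\zeta_2>0$, then $W$ has a positive zero of odd order. For all but finitely many $\sigma$, all positive zeros are simple.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $M(\kappa)-\sigma\kappa$ is concave on $(\kappa_1,\infty)$ and tends to $-\infty$.

(b) If $M(0)=0$, we extend $M(\kappa)/\kappa$ to $\kappa=0$ by the value $M'(0)$.
The supremum in \eqref{gap} is positive and is attained at some $\kappa_-\ge\zeta_1$. In particular it is finite, which proves $\sigma_-<\sigma_+$ if $\kappa_1\le0$.
If $\kappa_1>0$, then $M>0$ on $(0,\kappa_1)$ and the infimum is attained at some $\kappa_+\in[0,\kappa_1)$.
At these points $M(\kappa_\pm)=\sigma_\pm\kappa_\pm$ and $M'(\kappa_\pm)=\sigma_\pm$. So \eqref{herg} gives
\[
0<\int_Ia(\hat w_{\kappa_+}-\hat w_{\kappa_-})^2\,dp
=\sigma_++\sigma_--2\,\frac{\sigma_-\kappa_--\sigma_+\kappa_+}{\kappa_--\kappa_+}
=(\sigma_+-\sigma_-)\frac{\kappa_-+\kappa_+}{\kappa_--\kappa_+}.
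\]
As $\kappa_->\kappa_+\ge0$, we again have $\sigma_-<\sigma_+$.

Since $M\le0$ on $(\kappa_1,\zeta_1]$, there is no positive root if $\sigma_-<\sigma<\sigma_+$.
If $\sigma>\sigma_+$, choose $\kappa'\in(0,\kappa_1)$ with $M(\kappa')<\sigma\kappa'$.
Since $M(0)\ge0$, there is a largest root in $[0,\kappa')$, and it satisfies $M'\le\sigma$.
Since $M(\kappa)\to\infty$ as $\kappa\uparrow\kappa_1$, there are also roots larger than $\kappa'$. They are simple by Lemma \ref{L:M} (d).

(c) On $[\zeta_2,\kappa_1)$ the function $M(\kappa)-\sigma\kappa$ passes from a negative value to $\infty$, so it has a zero of odd order.
A multiple positive root is a critical point of $M(\kappa)/\kappa$ with critical value $\sigma$.
This nonconstant meromorphic function has finitely many critical points in $(0,\kappa_1)$.
It has at most one in $(\kappa_1,\infty)$, where $(\kappa M'-M)'=\kappa M''<0$.
\end{proof}

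\noindent{\bf Absence of small waves.}

\begin{prop}\label{P:non}
Let $\kappa_0\ge0$ and assume that $W$ has no zero in $[\kappa_0,\infty)$.
Then there is $\e>0$ such that every weak solution with $(2\pi/\lambda)^2\ge\kappa_0$ and $\|h-H\|_{W^1_\infty}<\e$ is laminar.
\end{prop}

\begin{proof}
On $\mathcal V$ set $\fb_\kappa(v,\phi):=\fq_\kappa(v,\phi)-\sigma\kappa v(0)\phi(0)$ and $|v|_\kappa^2:=\|v'\|_2^2+\kappa\|v\|_2^2+\kappa v(0)^2$.
We claim that there is $c>0$ with
\begin{equation}\label{infsup}
\sup_{|\phi|_\kappa=1}\fb_\kappa(v,\phi)\ge c|v|_\kappa\qquad\text{for all }v\in\mathcal V,\ \kappa\ge\kappa_0 .
\end{equation}
The form $\fb_\kappa$ is a compact perturbation of a coercive one, and it is nondegenerate because $W(\kappa)\neq0$.
For $\kappa$ in a compact set, \eqref{infsup} thus follows from the Fredholm alternative and continuity.
For large $\kappa$ take $\phi=v-2v(0)\chi_\kappa$. Then $|\phi|_\kappa\le C|v|_\kappa$ and
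\[
\fb_\kappa(v,\phi)=\fq_\kappa(v,v)+\sigma\kappa v(0)^2-2v(0)\fq_\kappa(v,\chi_\kappa)\ge(c-C\kappa^{-1/4})|v|_\kappa^2 .
\]
This proves \eqref{infsup}.

Now use the original variables. Let $\mathcal H$ be the space of $\lambda$-periodic $v\in H^1(\Omega)$ with $v(\cdot,p_0)=0$, $\av v\equiv0$, and
$\|v\|_{\mathcal H}^2:=\|\nabla v\|_2^2+\|(\tr v)'\|_2^2<\infty$.
Under Fourier expansion, the form
\[
\mathfrak B(v,\phi):=\int_\Omega\big(av_q\phi_q+a^3v_p\phi_p-g\rh(v\phi)_p\big)\,d(q,p)-\sigma\int_0^\lambda(\tr v)'(\tr\phi)'\,dq
\]
on $\mathcal H$ splits into the forms $\fb_\kappa$ with $\kappa=(2\pi n/\lambda)^2$, $n\ge1$.
Hence $\sup_{\|\phi\|_{\mathcal H}=1}\mathfrak B(v,\phi)\ge c\|v\|_{\mathcal H}$.

For any $t$, the function $v=h(\cdot+t,\cdot)-h$ lies in $\mathcal H$.
By density, \eqref{weak} holds for all $\phi\in\mathcal H$. Subtract it from its translate.
Since $D\mathbf a(0,H')=\operatorname{diag}(a,a^3)$, the mean value theorem gives $|\mathfrak B(v,\phi)|\le C\e\|v\|_{\mathcal H}\|\phi\|_{\mathcal H}$, with $C$ independent of $\lambda$.
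For $\e<c/C$ we conclude that $v=0$.
\end{proof}

\noindent{\bf The reduced equations.}
From now on all functions are even in $q$.
We write $W(\kappa,\nu)$ and $(w,z)(\cdot\,;\kappa,\nu)$ for the quantities formed with $a=1/H_\nu'$. Fix $k_*>0$ and define the finite set
\[
N:=\{n\ge1:W(n^2k_*^2,\nu_*)=0\}.
\]
Let $P$ be the Fourier projection onto the span of $\cos nq$, $n\in N\cup\{0\}$.
We use the corresponding Fourier coefficients of the pressure on the bed as parameters. That is, for $s\in\R^N$ we consider
\begin{equation}\label{aug}
\cF_1=0,\qquad\cF_2=0,\qquad(1-P)\cF_3+P\Pi(\cdot,p_0)=-\nu+\sum_{n\in N}s_n\cos nq .
\end{equation}
For $s=0$ this system is solved by $U_\nu$.
By Lemma \ref{L:Fred}, its linearization at $(k_*,U_{\nu_*})$ has index zero.
The $n$-th Fourier coefficient of an element of the kernel is a multiple of $(w,z)(\cdot\,;n^2k_*^2,\nu_*)$.
This multiple is zero: for $n\in N\cup\{0\}$ because of the condition on the bed, and for the other $n$ because $W(n^2k_*^2,\nu_*)\ne0$.
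So the linearization is invertible.
For $(k,\nu,s)$ near $(k_*,\nu_*,0)$, system \eqref{aug} therefore has a unique solution near $U_{\nu_*}$. It is analytic in the parameters, and
\begin{equation}\label{exp}
U(k,\nu,s)=U_\nu+\sum_{n\in N}s_n\,(w,z)(\cdot\,;n^2k^2,\nu)\cos nq+O(|s|^2)\qquad\text{in }\X .
\end{equation}
The even zeros of $\cF$ near $(k_*,U_{\nu_*})$ correspond exactly to the zeros of the vector $\Phi(k,\nu,s)$ of Fourier coefficients of $P\cF_3(k,U(k,\nu,s))$. By \eqref{exp},
\begin{equation}\label{Phi}
\Phi_0=D(\nu)-d+O(|s|^2),\qquad \Phi_n=W(n^2k^2,\nu)s_n+O(|s|^2)\quad(n\in N).
\end{equation}

\begin{lemma}\label{L:curve}
There is a branch at $H$ with $\lambda(0)=2\pi/k_*$ if and only if zeros of $\Phi$ with $s\ne0$ accumulate at $(k_*,\nu_*,0)$.
If $N=\{1\}$, the branch is monotone for small $|t|$.
\end{lemma}

\begin{proof}
By Lemmas \ref{L:Fred} and \ref{L:equiv}, the solutions on a branch converge to $U_{\nu_*}$ in $\X$ as $t\to0$. This proves necessity.

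For the converse we use the curve selection lemma \cite{Lo65}: if $x$ lies in the closure of a semianalytic set $Z\subset\R^m$, there is an analytic curve $\gamma:(-\e,\e)\to\R^m$ with $\gamma(0)=x$ and $\gamma((0,\e))\subset Z$.
Take $Z=\{\Phi=0,\ |s|^2>0\}$.
By analyticity, $\Phi(\gamma(t))=0$ and $s(t)\neq0$ also for small $t<0$.
Since $h_p=G$, the first component of $U(\gamma(t))$ is analytic with values in $W^1_\infty(\Omega)$.
It is not laminar for $t\ne0$, because the pressure on the bed is not constant.

Let $N=\{1\}$ and $w_*:=w(0;k_*^2,\nu_*)$. Then $w_*\ne0$ and $z(0;k_*^2,\nu_*)=\sigma k_*^2w_*$.
The equation $\cF_3=0$ gives $\sigma k^2\eta''=-(1+k^2\eta'^2)^{3/2}\tr(\Pi-\av\Pi)$.
Together with \eqref{exp}, this shows that $\eta'/s\to-w_*\sin q$ in ${\rm C}^1(\T)$ as $t\to0$.
Since $\eta'(0)=\eta'(\pi)=0$, the function $\eta'$ has no zero in $(0,\pi)$ for small $t\neq0$.
\end{proof}

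\begin{prop}\label{P:ex}
Let $H$ be crossing. If $W(\cdot,\nu_*)$ has a positive zero of odd order, there is a branch at $H$.
If its largest positive zero has odd order, there is a monotone branch.
\end{prop}

\begin{proof}
Let $k_*^2$ be the largest zero of odd order.
The zeros $n^2k_*^2$ with $n\in N\setminus\{1\}$ have even order, so $\prod_{n\in N}W(n^2k^2,\nu_*)$ changes sign at $k_*$.
Fix a small $\e_1>0$. Choose $\e_2\in(0,\e_1)$ such that $D-d$ has opposite signs at $\nu_*\pm\e_2$, and such that $W(n^2(k_*\pm\e_1)^2,\nu)\ne0$ for $n\in N$ and $|\nu-\nu_*|\le\e_2$.
Consider the cylinder
\[
\mathcal Z:=\{(\nu,s):|\nu-\nu_*|<\e_2,\ |s|<\e_3\}.
\]
If $\e_3\in(0,\e_1)$ is small enough, \eqref{Phi} has two consequences.
First, $\Phi_0\ne0$ on the faces $|\nu-\nu_*|=\e_2$ whenever $|k-k_*|\le\e_1$.
Second, for $k=k_*\pm\e_1$ the remainders in \eqref{Phi} can be removed by a linear homotopy without zeros on $\p\mathcal Z$. For these two values of $k$,
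\[
\deg(\Phi(k,\cdot),\mathcal Z,0)=\operatorname{sign}\big(D(\nu_*+\e_2)-d\big)\cdot\operatorname{sign}\prod_{n\in N}W(n^2k^2,\nu_*).
\]
The two degrees differ. Hence $\Phi(k,\cdot)$ has a zero on $\p\mathcal Z$ for some $k$ with $|k-k_*|<\e_1$, and this zero satisfies $|s|=\e_3$.
As $\e_1$ is arbitrarily small, Lemma \ref{L:curve} applies.
If $k_*^2$ is the largest zero, then $N=\{1\}$.
\end{proof}

\noindent{\bf Proofs of the main results.}

\begin{proof}[Proof of Theorem \ref{T:main}]
The hypothesis of Lemma \ref{L:roots} (a) holds in case (i), where $M(0)>0$, and in case (ii) when $\sigma<\sigma_-$.
All existence claims therefore follow from Lemma \ref{L:roots} and Proposition \ref{P:ex}.
If $\sigma_-<\sigma<\sigma_+$, we use Lemma \ref{L:roots} (b) and apply Proposition \ref{P:non} with $\kappa_0=(2\pi/\Lambda)^2$.
If moreover $\zeta_2<0<\zeta_1$, then $W(0)=z(0;0)\ne0$, and we may take $\kappa_0=0$.
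\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
Let $H$ be the flow from Proposition \ref{P:lam}.
For $\phi\in\mathcal V$ we have $\int_I2|\phi\phi'|\,dp\le\|\phi'\|_1^2\le|p_0|\|\phi'\|_2^2$. Hence
\[
\fq_0(\phi,\phi)\ge\big(\Xi^{3/2}-g\rho_+|p_0|\big)\|\phi'\|_2^2 .
\]
If $\Xi>(g\rho_+|p_0|)^{2/3}$, then $\zeta_1<0$ and Theorem \ref{T:main} (i) applies.
If $\Xi^2>4g\rho_+\sigma$, take $\sqrt\kappa=\Xi/(2\sigma)$ in Lemma \ref{L:M} (b).
This gives $\kappa>\zeta_1$ and $M(\kappa)-\sigma\kappa\ge\Xi^2/(4\sigma)-g\rho_+>0$.
Lemma \ref{L:roots} (a) and Proposition \ref{P:ex} then yield a monotone branch.

For the last claim let $\rh=\rho$ be constant and $B=0$. The only laminar flow has $a=|p_0|/d$, so that $\Xi=a^2$ and
\[
M(\kappa)=a^2\sqrt\kappa\coth(d\sqrt\kappa)-g\rho .
\]
If $\Xi=(g\rho|p_0|)^{2/3}$, then $M(0)=0$. Hence $\zeta_1=0$ and $\sigma_+=\infty$, and there is no branch for large $\sigma$.
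For the second entry, fix any $a$ with $a^4<4g\rho\sigma$. From $x\coth x\le x+1$ we get
\[
M(\kappa)-\sigma\kappa\le\frac{a^4}{4\sigma}+\frac{a^2}d-g\rho\qquad\text{for all }\kappa>0 .
\]
The right side is negative for large $d$, and then there is no branch by Proposition \ref{P:non}.
\end{proof}

In the nondegenerate case the branches can be continued globally by a standard argument.
We do not decide between the two alternatives below.

\begin{prop}\label{P:glob}
Assume that $D'(\nu_*)\ne0$ and that the largest positive zero of $W(\cdot,\nu_*)$ exists and is simple, as is always the case when $\zeta_1<0$.
Then there is a monotone branch at $H$ that extends to a continuous curve $(\lambda(t),h(t))$, $t\in\R$, of even weak solutions.
Either this curve is periodic in $t$, or $K(\lambda(t),h(t))\to\infty$ as $|t|\to\infty$.
\end{prop}

\begin{proof}
We use the theorem of Dancer, Buffoni, and Toland in the form of \cite[Theorem 6]{CSV}.
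It concerns an analytic map with a line of trivial zeros whose partial derivative is Fredholm of index zero at all zeros.
The domain is assumed to be a union of a sequence of closed bounded sets, each of which meets the zero set in a compact set.
If the kernel at a trivial zero is one-dimensional and the Crandall--Rabinowitz transversality condition holds, the local bifurcating curve extends to a continuous curve of zeros defined on $\R$.
This curve is periodic, or it lies outside any given set of the sequence for all large $|t|$.

We take $\log k$ as the parameter. In view of Lemmas \ref{L:Fred}, \ref{L:equiv}, and \ref{L:curve}, only the conditions at the bifurcation point remain to be checked.
Let $k_*^2$ be the largest zero, $L(k):=\p_U\cF(k,U_{\nu_*})$, and $V(k):=(w,z)(\cdot\,;k^2,\nu_*)\cos q$.
Since $N=\{1\}$ and $w(0;0,\nu_*)\ne0$, the kernel of $L(k_*)$ is spanned by $V(k_*)$.
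The vector $Y:=(0,0,\cos q)$ is not in the range of $L(k_*)$, because the first Fourier mode of a preimage would be a multiple of $V(k_*)$.
Differentiating $L(k)V(k)=W(k^2,\nu_*)Y$ at $k_*$ shows that $L'(k_*)V(k_*)$ is not in the range either.
\end{proof}

\noindent{\bf The borderline cases.}
Both examples use a two-layer flow. For $\gamma,\delta>0$ let
\[
d=-p_0=3,\qquad B=\delta\,\mathbf 1_{(-3,-1)},\qquad g\rh=\gamma+B .
\]
Then $H(p)=p+3$ is a laminar flow, with $a=1$ and $\nu_*=\frac12-3\gamma-2\delta$.
The function $w$ solves $w''=\kappa w$ for $p\ne-1$, with $w(-3)=0$ and $w'(-3)=1$, and $w'$ jumps by $-\delta w(-1)$ at $p=-1$.
Hence $w$ and $M+\gamma$ do not depend on $\gamma$.
The function $w_0:=w(\cdot\,;0)$ has slopes $1$ and $1-2\delta$ in the lower and upper layer. By \eqref{dnu}, $D'(\nu_*)=2\delta-3$. Moreover,
\[
\fq_0(\phi,\phi)=\|\phi'\|_2^2-\delta\phi(-1)^2-\gamma\phi(0)^2 .
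\]
It follows that $\kappa_1$ has the sign of $2\delta-3$, and that case (iii) of Theorem \ref{T:main} occurs when $\gamma$ and $\delta$ are both large.

For $\delta=3/2$ define
\[
J(\kappa):=\int_Iw_0'\,(\kappa w^2+3w'^2)\,dp,\qquad w=w(\cdot\,;\kappa).
\]
If $\sqrt\kappa\ge\delta$, then $w'(-1+)\ge0$. In the upper layer we then have $w\ge w(-1)\cosh(\sqrt\kappa(p+1))$, while in the lower layer $\kappa w^2+3w'^2\le C\kappa w(-1)^2$.
Since $w_0'=-2$ in the upper layer, $J(\kappa)<0$ for large $\kappa$.
As $\zeta_1\to\infty$ for $\gamma\to\infty$, we can fix $\gamma$ such that $J<0$ on $[\zeta_1,\infty)$.
For $\delta$ near $3/2$ we have $\zeta_2<0<\zeta_1$, and the gap is bounded exactly when $\delta>3/2$.

\begin{ex}[The crossing hypothesis is needed]\label{E:1}
For $\delta=3/2$ there is no branch at $H$ for any $\sigma>0$, although the largest root of \eqref{DR} is positive and simple when $\sigma<\sigma_-$.

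To see this, fix any $k_*>0$, and let $(h,\Pi)=U(k,\nu,s)$ and $v:=h-H$. From $\cF_1=0$ we get
\[
\Pi-\Pi_{\nu_*}=v_p-g\rh v-R,\qquad R=\tfrac12(k^2v_q^2+3v_p^2)+O(|\nabla v|^3).
\]
The mean of $\cF_2=0$ is $\av{\Pi-\Pi_{\nu_*}}'=-g\rh\av v'$.
Testing it with $w_0\in H^1_0(I)$ gives $\fq_0(w_0,\av v)=\int_Iw_0'\av R\,dp$.
By \eqref{green}, the left side equals $z(0;0)\Phi_0=-2\Phi_0$.
Since $h_p=G$, the expansion \eqref{exp} holds for $h$ in $W^1_\infty(\Omega)$. Using \eqref{dnu} and $\int_Iw_0'^3\,dp=-6$, we find
\begin{equation}\label{Phi0}
\Phi_0=\frac92(\nu-\nu_*)^2-\frac18\sum_{n\in N}J(n^2k_*^2)s_n^2+o\big((\nu-\nu_*)^2+|s|^2\big)
\end{equation}
as $(k,\nu,s)\to(k_*,\nu_*,0)$.
Since $\kappa_1=0$, all positive roots of \eqref{DR} exceed $\zeta_1$.
So $\Phi_0>0$ for $s\ne0$, and Lemma \ref{L:curve} excludes a branch.
\end{ex}

\begin{ex}[Both alternatives occur at $\sigma=\sigma_-$]\label{E:2}
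Let $\delta$ be close to $3/2$ and $\sigma=\sigma_-(\delta)$.
By Lemmas \ref{L:M} (c) and \ref{L:roots} (b), the only positive zero of $W$ is $\kappa_-$. It is a double zero and depends continuously on $\delta$.
A branch must have $k_*^2=\kappa_-/n^2$ for some $n$. Then $N=\{n\}$, and by uniqueness in \eqref{aug} the solutions have period $2\pi/n$ in $q$.
So it suffices to consider $n=1$.

The shift $q\mapsto q+\pi$ replaces $s$ by $-s$. Therefore
\[
\Phi_0=D(\nu)-d+c_0s^2,\qquad \Phi_1=s\big(W(k^2,\nu)+c_1s^2\big),
\]
where $c_0,c_1$ are continuous in $(k,\nu,s,\delta)$, since \eqref{aug} depends analytically on $(\delta,\sigma)$.
Consider first $\delta=3/2$ and the base point $(k_*,\nu_*,0)$. By \eqref{Phi0}, $c_0=-J(\kappa_-)/8\neq0$.
The argument leading to \eqref{herg}, with $\nu$ varied in place of $\kappa$, gives
\[
\p_\nu M=\int_I\p_\nu a\,\big(\kappa\hat w_\kappa^2+3a^2(\hat w_\kappa')^2\big)\,dp .
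\]
Since $\p_\nu a=w_0'$ by \eqref{dnu}, we obtain $\p_\nu W=J(\kappa_-)/w(0;\kappa_-)\ne0$.

Now fix $\delta\ne3/2$ and solve $\Phi_0=0$ for $\nu$. The remaining equation $\Phi_1/s=0$ becomes
\[
\Big(\frac12\p_\kappa^2W+o(1)\Big)(k^2-\kappa_-)^2+\Big(c_1-\frac{c_0\,\p_\nu W}{2\delta-3}+o(1)\Big)s^2=0,
\]
with coefficients evaluated at the base point.
As $\delta\to3/2$, the first coefficient has a nonzero limit, while the second tends to infinity with opposite signs on the two sides of $3/2$.
On one side the coefficients have the same sign, and there is no branch.
On the other side zeros with $s\ne0$ accumulate at the base point, and Lemma \ref{L:curve} gives a monotone branch.
\end{ex}

\end{document}
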